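\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{ques}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\rank}{\operatorname{rank}}
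\newcommand{\id}{\operatorname{id}}
\newcommand{\qtq}[1]{\quad\mbox{#1}\quad}

\begin{document}

\title{Projective varieties are determined by their holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

A closed hyperbolic manifold of dimension at least 3 is aspherical and, by Mostow rigidity, it is determined by its fundamental group. Nothing like this holds for projective varieties in general, since many of them are simply connected. We show that both statements have analogs for {\em every} smooth projective variety of dimension at least 3, once the fundamental group is replaced by the group that collects the holonomy of all stable vector bundles.

By a {\em polarized variety} we mean a smooth, connected, complex projective variety $X$ of positive dimension with an ample divisor $H$. An isomorphism $f:(Y,H')\to (X,H)$ is an isomorphism of varieties such that $f^*H$ is numerically proportional to $H'$. Stability always means slope stability.

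Balaji and Koll\'ar \cite{BK} attached to a stable bundle $E$ and a point $x\in X$ a reductive group $H_x(E)\subset GL(E_x)$, the holonomy group. It is the Zariski closure of the Narasimhan--Seshadri monodromy \cite{NS} of $E$ on a sufficiently general curve through $x$. Balaji and Parameswaran \cite{BP} assembled these groups into one. Let $\cC(X)=\cC(X,H)$ be the category of those vector bundles which are successive extensions of stable vector bundles of degree 0. It is an abelian subcategory of the coherent sheaves, closed under extensions, duals and tensor products. The fiber at $x$ identifies it with the category of representations of an affine group scheme
$$
\Pi(X,x),
$$
the {\em holonomy group scheme} of $(X,H)$. The irreducible representations are the stable bundles $E$ of degree 0, and the image of $\Pi(X,x)$ in $GL(E_x)$ is $H_x(E)$ \cite[Thms.~1--2]{BP}. Thus $\Pi(X,x)$ plays the role of $\pi_1$ in a Narasimhan--Seshadri theorem that allows nonzero Chern classes. Our main result says that this group remembers the whole variety.

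\begin{thm}\label{main.thm}
Let $(X,H)$ and $(Y,H')$ be polarized varieties with base points $x,y$, and assume that $\dim X\geq 3$. Then the natural map
$$
\Isom\bigl((Y,H'),(X,H)\bigr)\longrightarrow
\Isom\bigl(\Pi(Y,y),\Pi(X,x)\bigr)\big/\mbox{conjugation}
$$
is a bijection. In particular:
\begin{enumerate}
\item The group scheme $\Pi(X,x)$ determines $(X,H)$ up to isomorphism.
\item The outer automorphism group of $\Pi(X,x)$ is $\operatorname{Aut}(X,H)$.
\end{enumerate}
\end{thm}

In fact the tensor product is hardly needed.

\begin{thm}\label{abelian.thm}
Let $(X,H)$ and $(Y,H')$ be polarized varieties of dimension at least 3. Every $\CC$-linear equivalence $\Phi:\cC(X)\to\cC(Y)$ is isomorphic to
$$
E\mapsto M\otimes f^*E
$$
for a unique isomorphism $f:(Y,H')\to(X,H)$ and a unique $M\in\operatorname{Pic}(Y)$ of degree 0.
\end{thm}

The analog of asphericity holds in all dimensions.

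\begin{thm}\label{kpi1.thm}
For every polarized variety, every $E\in\cC(X)$ and every $i$,
$$
H^i\bigl(\Pi(X,x),E_x\bigr)\cong H^i(X,E).
$$
\end{thm}

\begin{rem}
(1) There is no assumption on $\pi_1(X)$ or on $K_X$. For instance, the outer automorphism group of $\Pi(\PP^n,x)$ is $PGL_{n+1}(\CC)$ for $n\geq 3$.

(2) The bound on the dimension is sharp. The conclusion of (\ref{main.thm}) fails for elliptic curves and for $\PP^2$, see (\ref{low.dim.exmp}).

(3) No continuity is required of $\Phi$. At the outset it gives only a bijection between the sets of stable bundles, and this is not assumed to respect Chern classes, boundedness or the structure of the moduli spaces.
\end{rem}

\begin{say}[Comparison with earlier work]
The holonomy group of a single bundle has been much studied. It was compared with the holonomy of the Hermite--Einstein connection in \cite{Bis}. It is used in the decomposition theorem for singular varieties with trivial canonical class \cite{Dru, GGK, HP} and in the study of reductions modulo $p$ \cite{Lan2}. The group scheme $\Pi(X,x)$ is studied in \cite{BP}, which treats its behavior under finite maps and constructs simple quotients of it when $X$ is a surface. We know of no earlier result that recovers $X$ from it. The smaller group schemes of Nori \cite{Nori} and Langer \cite{Lan1} are trivial for simply connected complex varieties.

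A variety is determined by the category of all its coherent sheaves \cite{Gab} and by its tensor triangulated category of perfect complexes \cite{Bal}. If $\pm K_X$ is ample, the derived category suffices \cite{BO}. These proofs find the points of $X$ through the supports of objects. In $\cC(X)$ every object is locally free and has finite length, and every map has constant rank, so there are no supports to work with. Only the last step of our proof, which passes from point objects to an isomorphism, follows \cite{BO, Huy}.
\end{say}

\begin{say}[Plan of the proof]
In Section 1 we show that any vector bundle can be replaced by a stable bundle of degree 0, at the cost of shifting its cohomology by one place. This gives (\ref{kpi1.thm}), proved in Section 2.

In dimension at least 3 the replacement is accurate enough to express the graded module $\bigoplus_m H^0(X,E(m))$ through the groups $\Ext^1(A,E)$ with $A\in\cC(X)$. In Section 3 we deduce that every equivalence $\Phi$ carries algebraic families to algebraic families.

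Averaging a family over a complete parameter space leads out of $\cC(X)$. In Section 4 we recover the whole derived category this way, from families over products of $\PP^1$. The points of $X$ are identified in Section 5.
\end{say}

\section{Pencils of stable bundles}

We may assume that $H$ is very ample, and we write $\OO(m)=\OO_X(mH)$. In this section $n:=\dim X\geq 2$.

A {\em CI curve} is a smooth complete intersection of divisors $D_i\in|a_iH|$. If a vector bundle is stable on one CI curve, then it is stable on the general CI curve of the same type, hence it is stable on $X$.

\begin{defn}
A vector bundle $V$ on $X$ is {\em positive} if there is a CI curve $C$ of genus $g\geq 2$ such that all Harder--Narasimhan slopes of $V|_C$ are at least $4g$. We allow $V=0$.
\end{defn}

We start with a dimension count of the kind familiar from the work on Lange's conjecture \cite{RT}.

\begin{lem}\label{curve.lem}
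Let $C$ be a smooth projective curve of genus $g\geq 2$ and $W$ a vector bundle of rank $r+1$ whose Harder--Narasimhan slopes are at least $4g$. Set $L=\det W$. The surjections $W\to L$ whose kernel is not stable have codimension at least $r-1$ in $\Hom(W,L)$.
\end{lem}

Proof. The kernel has degree 0. If it is not stable, then the map vanishes on a stable subbundle $S\subset W$ of rank $0<s<r$ and slope $\mu\geq 0$. Let $\mu_0\geq\dots\geq\mu_r$ be the Harder--Narasimhan slopes of $W$, repeated according to the ranks, and set $\ell=\sum\mu_i=\deg L$. Since $\mu\leq\mu_0$, there are finitely many choices for $(s,\mu)$. Fix one of them.

There is no nonzero map $L\otimes\omega_C^{-1}\to W/S$. Indeed, dividing by the saturation of its image would give a nonzero quotient bundle of $W$ of degree at most $2g-2$. By duality $\Ext^1(W/S,L)=0$, so $\Hom(W,L)\to\Hom(S,L)$ is onto. Thus the number of conditions imposed by vanishing on $S$ is at least
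$$
s(\ell-\mu+1-g). \eqno{(\ref{curve.lem}.1)}
$$

Next we count the subbundles $S$. A semistable bundle $G$ of slope $\nu$ satisfies $h^0(G)\leq \rank G\cdot\max\{\nu+1-g,\,g\}$. For $\nu>2g-2$ this is Riemann--Roch, and otherwise we first twist $G$ up to a slope in $(2g-2,2g-1]$. Applying this to the tensor products of $S^*$ with the Harder--Narasimhan factors of $W$, we get
$$
\dim\Hom(S,W)\leq s\Bigl(\ell+(r+1)(1-g)-\sum_i\min\{\mu,\ \mu_i+1-2g\}\Bigr).
$$
The numbers $\mu_i+1-2g$ are positive and the first two add up to more than $\mu_0$. Hence the last sum is at least $\mu$. The stable bundles of rank $s$ and slope $\mu$ have $s^2(g-1)+1$ moduli, and proportional maps $S\to W$ have the same image. So the subbundles $S\subset W$ form a family of dimension at most
$$
s^2(g-1)+s\bigl(\ell-\mu+(r+1)(1-g)\bigr). \eqno{(\ref{curve.lem}.2)}
$$
The difference of (\ref{curve.lem}.1) and (\ref{curve.lem}.2) is $s(r-s)(g-1)\geq r-1$. \qed

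\begin{prop}\label{pencil.prop}
Let $V$ be a positive vector bundle. For $a\gg 0$ set
$$
W=V\oplus\OO(a)^{n+2}\qtq{and} L=\det W.
$$
Then there is an exact sequence of vector bundles on $\PP^1\times X$
$$
0\to\cF\to\OO_{\PP^1}\boxtimes W\to\OO_{\PP^1}(1)\boxtimes L\to 0
$$
such that $\cF_t$ is stable with trivial determinant for every $t\in\PP^1$.
\end{prop}

Proof. Let $C$ be a curve that shows the positivity of $V$. For $a\gg0$, the bundle $W|_C$ satisfies the assumptions of (\ref{curve.lem}), $W^*\otimes L$ is globally generated and $\Hom(W,L)\to\Hom(W|_C,L|_C)$ is onto.

Since $\rank W\geq n+2$, the maps $W\to L$ which are not surjective have codimension at least 2. By (\ref{curve.lem}), so do the surjections whose kernel is not stable on $C$. A general line in the projective space of maps $W\to L$ misses both sets. \qed

\begin{cor}\label{shift.cor}
Let $G$ be a vector bundle and $\cB$ a bounded set of vector bundles on $X$. There are stable bundles $A^+,A^-$ of degree 0 and exact sequences
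\begin{enumerate}
\item $0\to G\to G^+\to A^+\to 0$ such that $H^i(X,G^+\otimes F)=0$ for $i\geq 2$ and $F\in\cB$,
\item $0\to A^-\to G^-\to G\to 0$ such that $H^i(X,G^-\otimes F)=0$ for $i\leq n-2$ and $F\in\cB$.
\end{enumerate}
\end{cor}

Proof. For $b\gg0$ there is an exact sequence of vector bundles $0\to G\to\OO(b)^N\to V\to 0$, and $V$ is positive. Take a surjection $W\to L$ as in (\ref{pencil.prop}), with stable kernel $A^+$. Let $G^+$ be the kernel of the composite
$$
\OO(b)^N\oplus\OO(a)^{n+2}\to W\to L.
$$
Then $G^+/G\cong A^+$. If first $b$ and then $a$ are chosen large enough, then $F(b)$, $F(a)$ and $F\otimes L$ have no higher cohomology for $F\in\cB$. This proves (1).

For (2), apply (1) to $G^*$ and the set $\{F^*\otimes\omega_X:F\in\cB\}$, and use Serre duality. \qed

\section{Cohomology of the holonomy group scheme}

We write $\cC=\cC(X)$, and $D^b(Z)$ for the bounded derived category of coherent sheaves on $Z$. The projections of $T\times X$ are denoted by $p:T\times X\to X$ and $q:T\times X\to T$.

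\begin{defn}
Let $T$ be a noetherian $\CC$-scheme whose closed points have residue field $\CC$. Let $\cC_T=\cC_T(X)$ be the category of vector bundles $\cF$ on $T\times X$ such that $\cF_t\in\cC$ for every closed point $t\in T$. It is closed under extensions and direct summands. Hence it is an exact category, and it has a bounded derived category $D^b(\cC_T)$ \cite{Kel}.
\end{defn}

\begin{prop}\label{ff.prop}
Let $T$ be a smooth projective variety. Assume that $\dim X\geq 2$ or that $T$ is a point. Then $D^b(\cC_T)\to D^b(T\times X)$ is fully faithful.
\end{prop}

Proof. We use the standard effaceability argument, as in \cite[3.1.16]{BBD}. It is enough to show that the maps from the Yoneda groups
$$
\theta^i:\Ext^i_{\cC_T}(\cE,\cF)\to\Ext^i_{T\times X}(\cE,\cF)
$$
are bijective for $\cE,\cF\in\cC_T$. This is clear for $i\leq1$.

We claim that there is an exact sequence $0\to\cF\to\cF'\to\cF''\to0$ in $\cC_T$ such that $\Ext^i_{T\times X}(\cE,\cF')=0$ for all $i\geq2$. If $X$ is a curve and $T$ is a point, take $\cF'=\cF$. Otherwise apply (\ref{shift.cor}.1) to $G=\OO_X$ and to the fibers of $\cE^*\otimes\cF$. Then $G^+\in\cC$ and
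$$
R^jq_*(\cE^*\otimes\cF\otimes p^*G^+)=0\qtq{for} j\geq2.
$$
Choose a very ample line bundle $N$ on $T$ such that the direct images with $j=0,1$ have no higher cohomology after twisting by $N$. Choose a subbundle $\OO_T\subset N^{\oplus k}$. By the Leray spectral sequence, $\cF'=\cF\otimes(N^{\oplus k}\boxtimes G^+)$ has the required property.

Now let $i\geq2$ and assume that $\theta^{i-1}$ is always bijective. By the claim, every class in $\Ext^i_{T\times X}(\cE,\cF)$ is the coboundary of a class of degree $i-1$, so $\theta^i$ is onto. A Yoneda class $\xi$ of degree $i$ is by definition the coboundary of some $\eta\in\Ext^{i-1}_{\cC_T}(\cE,\cF_1/\cF)$, for a suitable $\cF\subset\cF_1$. If $\theta^i\xi=0$, then $\theta^{i-1}\eta$ lifts to $\cF_1$. Hence so does $\eta$, and $\xi=0$. \qed

\medskip

If $T$ is a point and $\cE=\OO_X$, the source of $\theta^i$ is the cohomology of $\Pi(X,x)$. This proves (\ref{kpi1.thm}).

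\section{Recovering families}

From now on $n=\dim X\geq3$. We call a construction {\em intrinsic} if it uses only the $\CC$-linear abelian category $\cC$. The aim of this section is an intrinsic description of $\cC_T$.

\begin{say}[Formal deformations]\label{formal.say}
Let $(R,\mm)$ be a complete noetherian local $\CC$-algebra with residue field $\CC$, and write $\cC_R$ for $\cC_{\operatorname{Spec}R}$. By Grothendieck's existence theorem, an object $F\in\cC_R$ is the same as the system of its truncations $F_k=F/\mm^kF$. As an $\OO_X$-module, $F_k$ is a successive extension of copies of $F_1$, so it lies in $\cC$.

Thus $\cC_R$ is the category of systems of objects $F_k\in\cC$, with $\CC$-algebra maps $R/\mm^k\to\End(F_k)$ and $R$-linear isomorphisms $F_{k+1}/\mm^kF_{k+1}\cong F_k$, such that $F_k$ is flat over $R/\mm^k$. For a finite $R/\mm^k$-module $N$, a presentation of $N$ exhibits $N\otimes_RF_k$ as a cokernel in $\cC$, and flatness means that $N\mapsto N\otimes_RF_k$ is exact. So $\cC_R$ is intrinsic, and so is base change along a local map $R\to R'$.

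For $A\in\cC$, the theorem on formal functions shows that the finite $R$-module
$$
H^1(X_R,A^*\otimes F)=\varprojlim_k\Ext^1_{\cC}(A,F_k)
\eqno{(\ref{formal.say}.1)}
$$
is intrinsic as well. It commutes with flat base change.
\end{say}

\begin{say}[Models]\label{model.say}
Let $T$ be an irreducible projective variety or its semilocalization at finitely many closed points. A {\em formal module} on $T$ is a collection of finite $\widehat\OO_{T,t}$-modules, one for each closed point $t$, with no relation between them. Completion is an exact and faithful functor from coherent sheaves to formal modules.

A {\em model} of a formal module $N$ is a coherent sheaf together with an isomorphism of its completion with $N$. A map between formal modules with models is {\em algebraic} if it is the completion of a map of sheaves. Exactness and faithfulness give the following.
\begin{enumerate}
\item The inverse of a bijective algebraic map is algebraic.
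\item Let $N$ have a model. Then a submodule $N'\subset N$ has at most one model for which the inclusion is algebraic. The same holds for quotients of $N$.
\end{enumerate}
\end{say}

\begin{defn}
A {\em formal family} $F$ on $T$ is a collection of objects $F^t\in\cC_{\widehat\OO_{T,t}}$, one for each closed point $t$. For a vector bundle $G$ on $X$, let $H^i(G\otimes F)$ denote the formal module formed by the cohomology groups of the $G\otimes F^t$.

Let $\cC_T^\sharp$ be the following category. An object is a formal family $F$ together with models of $H^1(A\otimes F)$ for all $A\in\cC$, such that every morphism $A\to B$ in $\cC$ induces an algebraic map. A morphism is a map of formal families which induces algebraic maps on all the $H^1(A\otimes\,\cdot\,)$.

Since $\cC$ is closed under duals, (\ref{formal.say}.1) shows that $\cC_T^\sharp$ is intrinsic. There is a functor $\cC_T\to\cC_T^\sharp$, which sends $\cF$ to its completions with the models $R^1q_*(p^*A\otimes\cF)$.
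\end{defn}

\begin{thm}\label{alg.thm}
If $\dim X\geq3$ and $T$ is an irreducible projective variety, then $\cC_T\to\cC_T^\sharp$ is an equivalence.
\end{thm}

\begin{say}[Proof of (\ref{alg.thm})]
Let $F\in\cC_T^\sharp$. Assume for now that the closed fibers of the $F^t$ form a bounded set $\cB$, and allow $T$ to be semilocal as well.

For each vector bundle $G$ on $X$ choose a sequence $0\to A\to G^-\to G\to0$ as in (\ref{shift.cor}.2). Since $n\geq3$, cohomology and base change gives
$$
H^0(G^-\otimes F)=H^1(G^-\otimes F)=0.
$$
Hence the extension class $\alpha_G\in\Ext^1(G,A)$ induces an isomorphism
$$
\alpha_G:H^0(G\otimes F)\cong H^1(A\otimes F).
\eqno{(\ref{alg.thm}.1)}
$$
We use it to give $H^0(G\otimes F)$ a model.

\begin{claim}\label{beta.claim}
For every $B\in\cC$ and $\beta\in\Ext^1(G,B)$, the map $\beta:H^0(G\otimes F)\to H^1(B\otimes F)$ is algebraic. Every map of vector bundles $u:G\to G'$ induces an algebraic map $H^0(G\otimes F)\to H^0(G'\otimes F)$.
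\end{claim}

Proof. Let $0\to A\oplus B\to N\to G\to0$ be the extension with class $(\alpha_G,\beta)$. Apply (\ref{shift.cor}.2) to $N$ and let $D$ be the kernel of $N^-\to N\to G$. It is an extension of $A\oplus B$ by a stable bundle of degree 0, so $D\in\cC$. Thus the projections induce algebraic maps
$$
\pi_A:H^1(D\otimes F)\to H^1(A\otimes F),\qquad
\pi_B:H^1(D\otimes F)\to H^1(B\otimes F).
$$
Since $H^0$ and $H^1$ of $N^-\otimes F$ vanish, the coboundary $\delta:H^0(G\otimes F)\to H^1(D\otimes F)$ is bijective. We have $\alpha_G=\pi_A\delta$ and $\beta=\pi_B\delta$. So $\pi_A$ is bijective, and $\beta\alpha_G^{-1}=\pi_B\pi_A^{-1}$ is algebraic by (\ref{model.say}.1).

For the second assertion take $\beta=\alpha_{G'}\circ u$. \qed

\begin{claim}\label{bounded.claim}
If the closed fibers of $F$ are bounded, then $F$ comes from $\cC_T$.
\end{claim}

Proof. Choose $m_0$ such that all members of $\cB$ are $m_0$-regular, and let $\cM_m$ be the model of $H^0(F(m))$. By (\ref{beta.claim}), $\bigoplus_{m\geq m_0}\cM_m$ is a graded module over $\OO_T\otimes\bigoplus_kH^0(X,\OO(k))$. It is generated by $\cM_{m_0}$. Indeed, this can be checked after completion, where it follows from regularity and Nakayama's lemma.

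We thus get a coherent sheaf $\cF$ on $T\times X$ whose base change to $\widehat\OO_{T,t}$ is $F^t$ for every closed point $t$. In particular $\cF$ is locally free, $\cF\in\cC_T$ and $q_*\cF(m)=\cM_m$ for $m\geq m_0$.

It remains to see that $\cF$ induces the given models. Every $G$ embeds into some $\OO(m)^N$ with $m\geq m_0$. By (\ref{beta.claim}) and (\ref{model.say}.2), our model of $H^0(G\otimes F)$ is therefore $q_*(p^*G\otimes\cF)$. Given $B\in\cC$, choose an exact sequence of vector bundles $0\to B\to\OO(m)^N\to G\to0$ with $m\geq m_0$. The coboundary $H^0(G\otimes F)\to H^1(B\otimes F)$ is onto. It is algebraic for the given model of the target by (\ref{beta.claim}), and it is also algebraic for $R^1q_*(p^*B\otimes\cF)$. By (\ref{model.say}.2) the two models agree. \qed

\begin{claim}\label{auto.claim}
The closed fibers of every $F\in\cC_T^\sharp$ are bounded.
\end{claim}

Proof. Pick closed points $t_1,t_2\in T$ and let $T'$ be the semilocalization of $T$ at these points. Restricting the models, $F$ gives an object of $\cC_{T'}^\sharp$. It has only two closed fibers, so by (\ref{bounded.claim}) it comes from a vector bundle on $T'\times X$. Since $T'$ is connected, the two fibers have the same Hilbert polynomial. Semistable sheaves with a fixed Hilbert polynomial are bounded \cite[Thm.~3.3.7]{HL}. \qed

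\medskip

By (\ref{bounded.claim}) and (\ref{auto.claim}), our functor is essentially surjective, and it is clearly faithful. Finally, let $\cF,\cF'\in\cC_T$ and let $u$ be a morphism between their images in $\cC_T^\sharp$. Let $\cB$ consist of the fibers of both. The isomorphisms (\ref{alg.thm}.1) for $G=\OO(m)$ show that $u$ induces maps of sheaves $q_*\cF(m)\to q_*\cF'(m)$. These form a map of graded modules, and the resulting map $\cF\to\cF'$ has completion $u$. \qed
\end{say}

\begin{cor}\label{family.cor}
Let $\Phi:\cC(X)\to\cC(Y)$ be as in (\ref{abelian.thm}). For every irreducible projective variety $T$ it induces an equivalence of exact categories $\Phi_T:\cC_T(X)\to\cC_T(Y)$. Up to natural isomorphism, these commute with pull-back by flat maps $T'\to T$, and $\Phi_T=\Phi$ if $T$ is a point.
\end{cor}

Proof. The categories $\cC_T^\sharp$ are intrinsic. So is flat pull-back, which is given by base change of the $F^t$ and pull-back of the models. A complex of vector bundles on $T\times X$ is exact iff it is exact on every $\{t\}\times X$, so exactness is intrinsic too. \qed

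\section{Recovering the derived category}

For a smooth projective variety $T$, write $\Gamma=Rp_*:D^b(T\times X)\to D^b(X)$. The pencil $\cF$ of (\ref{pencil.prop}), its dual and its twists $\cF\langle k\rangle:=\cF\otimes q^*\OO_{\PP^1}(k)$ all lie in $\cC_{\PP^1}$. The defining sequence gives
$$
\Gamma\bigl(\cF\langle-1\rangle\bigr)=L[-1],\qquad
\Gamma\bigl(\cF\langle-2\rangle\bigr)=W[-1],\qquad
\Gamma(\cF^*)=W^*.
\eqno{(*)}
$$
We first use these formulas to recognize sheaves of finite length.

\begin{lem}\label{point.lem}
Let $K\in D^b(X)$ and assume that $H^j(X,E\otimes K)=0$ for all $E\in\cC$ and $j\neq0$. Then $K$ is a sheaf of finite length. If $H^0(X,K)=0$ as well, then $K=0$.
\end{lem}

Proof. Let $\cE\in\cC_{\PP^1}$. All derived fibers of $Rq_*(\cE\otimes p^*K)$ at closed points sit in degree 0, so it is a vector bundle on $\PP^1$. Hence $H^j(X,\Gamma(\cE)\otimes K)=0$ for $j\neq0,1$. By $(*)$, every positive bundle $V$ satisfies
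$$
\begin{array}{ll}
H^j(X,V\otimes K)=0 &\mbox{for } j\neq-1,0,\\[2pt]
H^j(X,V^*\otimes K)=0 &\mbox{for } j\neq0,1.
\end{array}
\eqno{(\ref{point.lem}.1)}
$$

Take $V=\OO(m)$ with $m\gg0$. By the first line, the cohomology sheaves of $K$ are in degrees $-1,0$. So at the generic point of $X$, the derived dual $K^\vee$ is in degrees $0,1$. By the second line and Serre duality, the cohomology sheaves of $K^\vee$ are in degrees $n-1,n$. Since $n\geq3$, $K$ is zero at the generic point. Taking a high power of a section that vanishes on the support of $K$, we find
$$
0\neq s\in H^0(X,\OO(d))\qtq{such that} s\otimes\id_K=0\ \mbox{ in } D^b(X).
$$

Let $G$ be any vector bundle. Fix a CI curve $C$ of genus at least 2 on which $s$ is not identically zero. For $b\gg0$ take an exact sequence of vector bundles $0\to G\to\OO(b)^N\to Q\to0$, and pull it back by $s:Q(-d)\to Q$ to get
$$
0\to G\to V\to Q(-d)\to0.
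$$
The subsheaf $V\subset\OO(b)^N$ contains $s\cdot\OO(b-d)^N$. Thus $\OO(b-d)^N\to V$ is generically surjective on $C$, and $V$ is positive for $b\gg0$.

The class of this extension is divisible by $s$. Hence the sequence and its dual both split in $D^b(X)$ after tensoring with $K$. So $G\otimes K$ is a direct summand of $V\otimes K$ and $G^*\otimes K$ is a direct summand of $V^*\otimes K$. Therefore (\ref{point.lem}.1) holds for every vector bundle in place of $V$. Combining the two lines,
$$
H^j(X,G\otimes K)=0\qtq{for all $G$ and all} j\neq0.
$$
In particular $K$ is a sheaf and $\chi(K(m))=h^0(K(m))$ for every integer $m$. The right hand side is bounded as $m\to-\infty$, so the Hilbert polynomial of $K$ is constant. \qed

\begin{defn}
For a finite set $I$ of positive integers put $P_I=(\PP^1)^I$. By (\ref{ff.prop}), we can view $D^b(\cC_{P_I})$ as a full triangulated subcategory of $D^b(P_I\times X)$. Pull-back by a projection $P_J\to P_I$ is fully faithful and commutes with $\Gamma$. Thus we get a triangulated category and an exact functor
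$$
\cD(X):=\varinjlim_k D^b\bigl(\cC_{P_{\{1,\dots,k\}}}\bigr)
\qtq{and}\Gamma:\cD(X)\to D^b(X).
$$
The case $I=\emptyset$ gives an embedding $\cC\subset\cD(X)$, on which $\Gamma$ is the identity. Let $\cC^\perp\subset\cD(X)$ consist of those $\cE$ such that $\Hom(E,\cE[j])=0$ for all $E\in\cC$ and all $j$.
\end{defn}

\begin{prop}\label{quotient.prop}
$\Gamma$ identifies $D^b(X)$ with the idempotent completion of the Verdier quotient $\cD(X)/\cC^\perp$.
\end{prop}

Proof. Since $\Hom(E,\cE[j])=H^j(X,E^*\otimes\Gamma\cE)$, (\ref{point.lem}) shows that $\cC^\perp$ is exactly the kernel of $\Gamma$. We get a functor $\bar\Gamma:\cD(X)/\cC^\perp\to D^b(X)$ which kills no nonzero object.

To see that $\bar\Gamma$ is full, take $\cE_1\in D^b(\cC_{P_I})$, $\cE_2\in D^b(\cC_{P_J})$ and $u:\Gamma\cE_1\to\Gamma\cE_2$. Assume first that $I\cap J=\emptyset$, and set $\omega=\omega_{P_I}[\dim P_I]$. Pushing forward along $P_J$, and then using duality along $P_I$, gives
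$$
\Hom_{P_{I\cup J}\times X}(\cE_1,\omega\otimes\cE_2)
=\Hom_{P_I\times X}(\cE_1,\omega\boxtimes\Gamma\cE_2)
=\Hom_X(\Gamma\cE_1,\Gamma\cE_2).
$$
This bijection applies $\Gamma$ and then the trace isomorphism $\Gamma(\omega\otimes\cE_2)\cong\Gamma\cE_2$. Let $\tilde u$ correspond to $u$. The map $\OO_{P_I}\to\omega$ of trace 1 induces $e:\cE_2\to\omega\otimes\cE_2$, and $\Gamma e$ is the inverse of the trace isomorphism. So $e$ is invertible in the quotient, and $u=\bar\Gamma(e^{-1}\tilde u)$.

In general, let $\cE_3$ be a copy of $\cE_1$ on an index set disjoint from $I\cup J$. Then $u$ factors as $\Gamma\cE_1\cong\Gamma\cE_3\to\Gamma\cE_2$, and the previous case applies to both maps.

Faithfulness is now formal. Suppose that $\bar\Gamma v=0$ for some $v:\cE_1\to\cE_2$, and let $w$ be the map from $\cE_2$ to the cone of $v$. Then $\bar\Gamma w$ has a left inverse, which by fullness is of the form $\bar\Gamma w'$. The cone of $w'w$ is killed by $\bar\Gamma$, so $w'w$ is invertible. Since $wv=0$, we get $v=0$.

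The image of $\bar\Gamma$ is therefore a full triangulated subcategory. By $(*)$ with $V=0$, it contains $\OO((n+2)a)$ for all $a\gg0$. Any $n+1$ consecutive powers of a very ample line bundle generate $D^b(X)$ under shifts, cones and direct summands \cite[Thm.~4]{Orl}. \qed

\begin{cor}\label{derived.cor}
Every $\Phi$ as in (\ref{abelian.thm}) extends to an exact $\CC$-linear equivalence $\Psi:D^b(X)\to D^b(Y)$.
\end{cor}

Proof. By (\ref{family.cor}), $\Phi$ extends to an exact equivalence $\cD(X)\to\cD(Y)$. This takes $\cC(X)^\perp$ onto $\cC(Y)^\perp$. So it passes to the quotients and, by \cite{BS}, to their idempotent completions. \qed

\section{Recovering the variety}

The next lemma takes care of uniqueness and of the tensor structure.

\begin{lem}\label{nat.lem}
Let $\sigma$ be an automorphism of $X$ and $G$ a vector bundle. Let $\theta_E:E\otimes G\to\sigma^*E\otimes G$ be maps which are natural in $E\in\cC$.
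\begin{enumerate}
\item If $\sigma=\id$, then $\theta_E=\id_E\otimes\,\theta_{\OO}$ for every $E$.
\item If $G=\OO$ and $\theta_{\OO}\neq0$, then $\sigma=\id$.
\end{enumerate}
\end{lem}

Proof. Consider the exact functors $S(E)=E\otimes G$ and $S'(E)=\sigma^*E\otimes G$ on all vector bundles. Naturality, applied to an extension in $\cC$, gives
$$
\theta_A\circ S(\xi)=S'(\xi)\circ\theta_E\qtq{for} A,E\in\cC\mbox{ and }\xi\in\Ext^1(E,A).
$$
Fix $F\in\cC$ and $m\geq1$ such that $F$ embeds into a sum of copies of $\OO(m)$. By (\ref{shift.cor}.2) there are $A\in\cC$ and $\alpha\in\Ext^1(\OO(m),A)$ such that composition with $S'(\alpha)$ is a bijection
$$
\Hom\bigl(S(E),S'(\OO(m))\bigr)\to\Ext^1\bigl(S(E),S'(A)\bigr)
\qtq{for} E=\OO,\ F,\ \OO(m).
$$
Define $u:S(\OO(m))\to S'(\OO(m))$ by $S'(\alpha)\circ u=\theta_A\circ S(\alpha)$. Let $v:E\to\OO(m)$ be any map, where $E=\OO$ or $E=F$. Taking $\xi=\alpha\circ v$ and canceling $S'(\alpha)$, we obtain
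$$
u\circ S(v)=S'(v)\circ\theta_E.
$$

In case (1), the choice $E=\OO$ shows that $u=\id\otimes\,\theta_{\OO}$, and then $E=F$ shows that $\theta_F=\id\otimes\,\theta_{\OO}$. In case (2), the choice $E=\OO$ shows that a section of $\OO(m)$ which vanishes at a point $x$ also vanishes at $\sigma(x)$. Thus $\sigma(x)=x$. \qed

\begin{say}[Proof of (\ref{abelian.thm})]
Let $\Psi$ be as in (\ref{derived.cor}). For a closed point $y\in Y$ set $K=\Psi^{-1}(\CC_y)$, where $\CC_y$ is the skyscraper sheaf. For $E\in\cC(X)$ and $j\neq0$,
$$
H^j(X,E^*\otimes K)=\Ext^j_Y(\Phi(E),\CC_y)=0.
$$
By (\ref{point.lem}), $K$ is a sheaf of finite length. Since $\End(K)=\CC$, it is the skyscraper sheaf of a point of $X$.

By Orlov's theorem, an exact equivalence between the derived categories of smooth projective varieties is a Fourier--Mukai transform \cite[Thm.~5.14]{Huy}. If it takes skyscraper sheaves to skyscraper sheaves, then it is the push-forward by an isomorphism, followed by the twist by a line bundle \cite[Cor.~5.23]{Huy}. Applying this to $\Psi^{-1}$, we get an isomorphism of varieties $f:Y\to X$ and a line bundle $M$ such that $\Phi\cong M\otimes f^*$. Here $M\cong\Phi(\OO_X)$ has degree 0, and $f$ is unique by (\ref{nat.lem}.2).

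It remains to compare the polarizations. A line bundle lies in $\cC$ iff it has degree 0, so the linear forms $(f^*H)^{n-1}$ and $(H')^{n-1}$ on $\operatorname{NS}(Y)_{\mathbb R}$ have the same kernel. Choose a positive real multiple $H_1$ of $f^*H$ such that the forms $H_1^{n-1}$ and $(H')^{n-1}$ are equal. The numbers $s_i=H_1^i\cdot(H')^{n-i}$ then satisfy $s_n=s_1$ and $s_{n-1}=s_0$. By the Hodge index theorem, the ratios $s_{i+1}/s_i$ are nonincreasing. The first and the last ratio agree, so they all agree, and they equal 1 since $s_n=s_1$. Thus
$$
(H_1-H')\cdot(H')^{n-1}=(H_1-H')^2\cdot(H')^{n-2}=0,
$$
and $H_1\equiv H'$, again by the Hodge index theorem. \qed
\end{say}

\begin{say}[Proof of (\ref{main.thm})]
Any two $\CC$-valued fiber functors on a neutral Tannakian category over $\CC$ are isomorphic \cite[Cor.~1.2]{Wib}. By Tannaka duality, the conjugacy classes of isomorphisms $\Pi(Y,y)\to\Pi(X,x)$ therefore correspond to the isomorphism classes of $\CC$-linear tensor equivalences $\Phi:\cC(X)\to\cC(Y)$. The map in (\ref{main.thm}) sends $f$ to $f^*$. It is injective by (\ref{nat.lem}.2).

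Let $\Phi$ be a tensor equivalence. First we check that $\dim Y\geq3$. By (\ref{pencil.prop}) with $V=0$, for $a\gg0$ there are bundles $E_a\in\cC(X)$ of rank $n+1$ with
$$
0\to\OO(-(n+2)a)\to\OO(-a)^{n+2}\to E_a\to0.
$$
The number $h^n(X,\OO(-k))$ grows like a positive multiple of $k^n$, so $h^{n-1}(X,E_a)\to\infty$. A tensor equivalence preserves the rank and, by (\ref{kpi1.thm}), the cohomology groups. On a curve or a surface, however, $h^j$ is bounded for $j\geq2$ on semistable bundles of degree 0 and fixed rank. For surfaces this follows from Serre duality and the Le~Potier--Simpson estimate \cite[Sec.~3.3]{HL}. Since $n-1\geq2$, we must have $\dim Y\geq3$.

Now (\ref{abelian.thm}) applies, and $M\cong\Phi(\OO_X)\cong\OO_Y$. After composing with $(f^{-1})^*$ we may assume that $\Phi$ is the identity functor of $\cC(X)$, with a tensor structure given by natural automorphisms $J_{E,F}$ of $E\otimes F$. Using (\ref{nat.lem}.1) twice,
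$$
J_{E,F}=\id_E\otimes J_{\OO,F}=c\cdot\id_{E\otimes F}
$$
for a constant $c\in\CC^*$. Multiplication by $c$ is then a tensor isomorphism between $\Phi$ and the identity with its usual tensor structure. \qed
\end{say}

\section{Curves and surfaces}

\begin{exmp}\label{low.dim.exmp}
(1) Let $X$ be an elliptic curve. By \cite{Ati}, $\Pi(X,x)$ is the product of ${\mathbb G}_a$ and the diagonalizable group with character group $\operatorname{Pic}^0(X)\cong({\mathbb R}/{\mathbb Z})^2$. Thus all elliptic curves have isomorphic holonomy group schemes.

(2) Let $X=\PP^2$. Then $H^2(X,E)=\Hom(E,\omega_X)^*=0$ for every $E\in\cC$. Take a Levi decomposition $\Pi(X,x)=U\rtimes R$. By (\ref{kpi1.thm}), $H^2(U,\CC)=0$, so the Lie algebra of $U$ is free pronilpotent on an $R$-invariant space of generators. Rescaling the generators gives a tensor autoequivalence $\Phi$ which fixes the stable bundles and multiplies the $\Ext^1$ groups between them by some $\lambda\neq1$.

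The stable bundles $E$ of rank 2 with $c_1=0$ and $c_2=2$ correspond, via their jumping lines, to the smooth conics in the dual plane. So $\Phi\cong f^*$ would force $f=\id$. This is impossible, since $\Phi$ acts by $\lambda$ on $\Ext^1(E,E)\cong\CC^5$.
\end{exmp}

The second example uses the vanishing of $H^2$, which holds whenever $K_X\cdot H<0$. For surfaces with $K_X\cdot H>0$ there is no such vanishing, but (\ref{shift.cor}.2) is too weak for our proof to apply. We leave this case open.

\begin{ques}
Does (\ref{main.thm}) hold for polarized surfaces with $K_X\cdot H>0$?
\end{ques}

\begin{thebibliography}{GGK19}

\bibitem[Ati57]{Ati} M.~F. Atiyah, \emph{Vector bundles over an elliptic curve}, Proc. London Math. Soc. (3) \textbf{7} (1957), 414--452.

\bibitem[BK08]{BK} V.~Balaji and J.~Koll\'ar, \emph{Holonomy groups of stable vector bundles}, Publ. Res. Inst. Math. Sci. \textbf{44} (2008), 183--211; arXiv:math/0601120.

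\bibitem[BP11]{BP} V.~Balaji and A.~J. Parameswaran, \emph{An analogue of the Narasimhan--Seshadri theorem in higher dimensions and some applications}, J. Topol. \textbf{4} (2011), 105--140; arXiv:0809.3765.

\bibitem[Bal02]{Bal} P.~Balmer, \emph{Presheaves of triangulated categories and reconstruction of schemes}, Math. Ann. \textbf{324} (2002), 557--580.

\bibitem[BS01]{BS} P.~Balmer and M.~Schlichting, \emph{Idempotent completion of triangulated categories}, J. Algebra \textbf{236} (2001), 819--834.

\bibitem[BBD82]{BBD} A.~Beilinson, J.~Bernstein and P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

\bibitem[Bis07]{Bis} I.~Biswas, \emph{On the algebraic holonomy of stable principal bundles}, arXiv:math/0703104.

\bibitem[BO01]{BO} A.~Bondal and D.~Orlov, \emph{Reconstruction of a variety from the derived category and groups of autoequivalences}, Compositio Math. \textbf{125} (2001), 327--344.

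\bibitem[Dru18]{Dru} S.~Druel, \emph{A decomposition theorem for singular spaces with trivial canonical class of dimension at most five}, Invent. Math. \textbf{211} (2018), 245--296.

\bibitem[Gab62]{Gab} P.~Gabriel, \emph{Des cat\'egories ab\'eliennes}, Bull. Soc. Math. France \textbf{90} (1962), 323--448.

\bibitem[GGK19]{GGK} D.~Greb, H.~Guenancia and S.~Kebekus, \emph{Klt varieties with trivial canonical class: holonomy, differential forms, and fundamental groups}, Geom. Topol. \textbf{23} (2019), 2051--2124.

\bibitem[HP19]{HP} A.~H\"oring and T.~Peternell, \emph{Algebraic integrability of foliations with numerically trivial canonical bundle}, Invent. Math. \textbf{216} (2019), 395--419.

\bibitem[Huy06]{Huy} D.~Huybrechts, \emph{Fourier--Mukai transforms in algebraic geometry}, Oxford Univ. Press, 2006.

\bibitem[HL10]{HL} D.~Huybrechts and M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, second ed., Cambridge Univ. Press, 2010.

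\bibitem[Kel96]{Kel} B.~Keller, \emph{Derived categories and their uses}, Handbook of algebra, Vol.~1, North-Holland, 1996, 671--701.

\bibitem[Lan11]{Lan1} A.~Langer, \emph{On the S-fundamental group scheme}, Ann. Inst. Fourier \textbf{61} (2011), 2077--2119.

\bibitem[Lan26]{Lan2} A.~Langer, \emph{Stability of vector bundles and reduction mod $p$}, arXiv:2610.14276.

\bibitem[NS65]{NS} M.~S. Narasimhan and C.~S. Seshadri, \emph{Stable and unitary vector bundles on a compact Riemann surface}, Ann. of Math. (2) \textbf{82} (1965), 540--567.

\bibitem[Nor76]{Nori} M.~V. Nori, \emph{On the representations of the fundamental group}, Compositio Math. \textbf{33} (1976), 29--41.

\bibitem[Orl09]{Orl} D.~Orlov, \emph{Remarks on generators and dimensions of triangulated categories}, Mosc. Math. J. \textbf{9} (2009); arXiv:0804.1163.

\bibitem[RT99]{RT} B.~Russo and M.~Teixidor i Bigas, \emph{On a conjecture of Lange}, J. Algebraic Geom. \textbf{8} (1999), 483--496.

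\bibitem[Wib22]{Wib} M.~Wibmer, \emph{A remark on torsors for affine group schemes}, arXiv:2203.16115.

\end{thebibliography}

\end{document}
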